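\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\bI{{\mathbf I}}\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}\newcommand\bN{{\mathbf N}}
\newcommand\bS{{\mathbf S}}\newcommand\bT{{\mathbf T}}
\newcommand\bZ{{\mathbf Z}}\newcommand\bE{{\mathbf E}}
\newcommand\ba{{\mathbf a}}\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}\newcommand\bu{{\mathbf u}}
\newcommand\bv{{\mathbf v}}\newcommand\bx{{\mathbf x}}
\newcommand\bOmega{\boldsymbol{\Omega}}
\newcommand\cA{{\mathcal A}}\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}\newcommand\T{\mathbb T}
\newcommand\rmd{\mathrm d}\newcommand\rmi{\mathrm i}\newcommand\rme{\mathrm e}
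\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{First integrals of a rigid satellite in gravitational and magnetic
fields: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotation of a rigid satellite in a circular orbit under the
gravity-gradient torque and the torque due to an induced magnetic moment. For
all values of the parameters we decide whether the system has real meromorphic
first integrals independent of the Hamiltonian. One such integral exists if and
only if the inertia tensor and the magnetic properties of the body have a common
axis of symmetry. Two exist if and only if the inertia tensor is spherical. The
integrals are not assumed to commute. This answers a question of Maciejewski and
Przybylska and, in particular, removes the exceptional case from their
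non-integrability theorem.
\end{abstract}

\section{Introduction}

Consider a rigid satellite whose centre of mass follows a circular orbit in the
equatorial plane of a gravitating magnetic dipole. Let $\bS$ and $\bN$ be the
unit vectors along the radius of the orbit and along its normal, and let $\bM$
be the angular momentum. We write all vectors in the principal axes of the body,
so that the inertia tensor is $\bI=\operatorname{diag}(A,B,C)$ and the angular
velocity is $\bOmega=\bI^{-1}\bM$. The scalar and vector products are denoted by
$\langle\cdot,\cdot\rangle$ and $[\cdot,\cdot]$. If the field magnetises the body
along a unit vector $\bL$ fixed in it, the equations of motion are \cite{MP}
\begin{equation}\label{eq:sys}
\begin{split}
\dot\bM&=[\bM,\bOmega]+3\omega_{\mathrm K}^2[\bS,\bI\bS]
 +\xi\langle\bL,\bN\rangle[\bL,\bN],\\
\dot\bN&=[\bN,\bOmega],\qquad \dot\bS=[\bS,\bOmega-\omega_{\mathrm O}\bN].
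\end{split}
\end{equation}
Here $A,B,C$, the orbital frequency $\omega_{\mathrm O}$ and the Keplerian
frequency $\omega_{\mathrm K}$ are positive, and $\xi$ is real. On the phase space
\[
\cM^6=\{(\bM,\bN,\bS)\in\R^9\mid
\langle\bS,\bS\rangle=\langle\bN,\bN\rangle=1,\ \langle\bS,\bN\rangle=0\}
\simeq T^*\mathrm{SO}(3)
\]
these are Hamilton's equations for
\begin{equation}\label{eq:H}
H=\tfrac12\langle\bM,\bI^{-1}\bM\rangle-\omega_{\mathrm O}\langle\bM,\bN\rangle+V,
\qquad
V=\tfrac\kappa2\langle\bS,\bI\bS\rangle-\tfrac\xi2\langle\bL,\bN\rangle^2,
\end{equation}
where $\kappa=3\omega_{\mathrm K}^2$. We choose the unit of time so that
$\omega_{\mathrm O}=1$.

Maciejewski and Przybylska \cite{MP} asked for which parameters there are one or
two first integrals in addition to $H$. The following is known.
\begin{enumerate}
\item If $A=B=C$, the system is completely integrable, with the integrals $H$,
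$\langle\bM,\bN\rangle$ and $\langle\bM,\bL\rangle$.
\item If $A=B$ and $\xi L_1=\xi L_2=0$, then $M_3$ is a first integral. The main
theorem of \cite{MP} concerns $A=B=\omega_{\mathrm K}=1$, $C\neq1$ and
$\bL=(0,0,1)$. It excludes a third real meromorphic integral provided that
$2\xi\neq3(1-C)$, and its authors conjectured that this restriction is
superfluous. For $\xi=0$ see also Audin \cite{Au}.
\item Boucher applied the Morales--Ramis theory \cite{Mo} to symmetric and
asymmetric satellites, without \cite{B06} and with \cite{B05} the magnetic
torque. In \cite{B05} the family $2\xi=3(1-C)$ is treated by higher variational
equations. Her results exclude complete integrability by \emph{complex}
meromorphic functions.
\end{enumerate}
The last results do not exclude real integrals, nor a single additional
integral. Moreover, all these proofs start from planar rotations of the
satellite. For $\xi\neq0$ such solutions exist only if $\bL$ lies in a principal
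plane.

Our aim is to answer the question on $\cM^6$ in full. By a \emph{real
meromorphic} function on a connected manifold we mean a ratio of two real
analytic functions. We prove (Theorem~\ref{thm:main}) that the largest number of
functionally independent real meromorphic first integrals, $H$ included, is
\begin{itemize}
\item at least three if $A=B=C$;
\item two if exactly two moments of inertia are equal, and either $\xi=0$ or
$\bL$ lies along the symmetry axis;
\item one in all other cases.
\end{itemize}

Section~\ref{sec:th} contains the two non-integrability criteria that we use. In
Sections~\ref{sec:var}--\ref{sec:real} we treat a body with two equal moments of
inertia. As in \cite{MP}, we use planar rotations, and we pass from complex to
real integrals by an argument of Ziglin \cite{Z97}. In Section~\ref{sec:tri} we
treat a body with three different moments as a perturbation of the Euler top.
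Splitting of the separatrices of this top was used by Ziglin \cite{Z80} for the
heavy body, and by Kozlov and Onishchenko \cite{KO} for the Kirchhoff equations.
Those problems reduce to two degrees of freedom. Ours does not, and we have to
work with invariant tori instead of periodic orbits. Two classical perturbation
theorems are stated in the Appendix.

\section{Theory}\label{sec:th}

\subsection{Holonomy and the Ziglin lemma}

Let $\Gamma$ be a non-equilibrium phase curve of a holomorphic vector field on a
manifold of dimension $n+1$. For us this manifold will be an energy level.
Following nearby phase curves along a loop in $\Gamma$, we obtain a germ of a
biholomorphism of a transversal $(\C^n,0)$, called the \emph{holonomy} of the
loop. It depends only on the homotopy class of the loop. Its linear part is the
monodromy matrix of the normal variational equations (NVEs).

The leading term $f^\circ$ of a meromorphic germ $f=f_1/f_2$ is the ratio
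$f_1^\circ/f_2^\circ$ of the lowest homogeneous terms of $f_1$ and $f_2$. Ziglin's
lemma \cite{Z82,Mo} says that, given $q$ functionally independent meromorphic
germs, there are $q$ polynomials in them whose leading terms are functionally
independent. Part (a) of the next lemma is Ziglin's argument. Part (b) is an
elementary use of higher variations, compare \cite{MRS}.

\begin{lemma}\label{lem:hol}
Consider a set of homogeneous polynomial vector fields $X$ on $\C^n$, each of one
of the following kinds:
\begin{enumerate}
\item[(a)] $X$ is the nilpotent logarithm of a unipotent monodromy matrix;
\item[(b)] $\deg X\geq2$, and some holonomy map is $\bx\mapsto\bx+X(\bx)$ up to
terms of higher degree.
\end{enumerate}
Assume that the Lie algebra generated by them spans a space of dimension $n'$ at
some point. Then at most $n-n'$ functionally independent meromorphic germs are
invariant under the holonomy.
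\end{lemma}

\begin{proof}
Let $f=f_1/f_2$ be invariant. In case (a) we have
$f^\circ(\rme^{tX}\bx)=f^\circ(\bx)$ for all integers $t$, and hence for all $t$,
since the left side is rational in $t$. In case (b), let $\eta$ be the holonomy
map. The terms of degree $\deg f_1^\circ+\deg f_2^\circ+\deg X-1$ in
$(f_1\circ\eta)f_2-f_1(f_2\circ\eta)=0$ give
$(Xf_1^\circ)f_2^\circ-f_1^\circ Xf_2^\circ=0$. In both cases $Xf^\circ=0$. So the
whole Lie algebra annihilates the leading term of every invariant germ, and
Ziglin's lemma gives the bound.
\end{proof}

\subsection{Whiskered tori and first integrals}

Let $\phi^t$ be an analytic flow on a compact connected real analytic manifold
$\Sigma$ of dimension five. Let $\cI$ be an open interval. We call a $C^2$ chart
$(b,x_s,x_u)$, with $b\in\T^2\times\cI$ and $|x_s|,|x_u|\leq\delta_0$,
\emph{adapted} if the equations of motion in it are
\begin{equation}\label{eq:fen}
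\dot b=f(b)+O(|x_sx_u|),\qquad \dot x_s=-\lambda_sx_s,\qquad \dot x_u=\lambda_ux_u,
\end{equation}
where, for some constant $\lambda>0$, the $C^1$ functions $\lambda_s,\lambda_u$
differ from $\lambda$ by at most $\lambda/10$, and $f$ has Lipschitz constant at
most $\lambda/10$. We denote the flow of $f$ also by $\phi^t$.

By a \emph{whiskered torus} we mean the graph $\cT\subset\{x_s=x_u=0\}$ of a
$C^1$ function $\T^2\to\cI$ which is invariant and in which every half-orbit is
dense. Its whiskers $W^s(\cT)$ and $W^u(\cT)$ consist of the orbits through
$\{b\in\cT,\ x_u=0\}$ and $\{b\in\cT,\ x_s=0\}$, respectively. We need a precise
form of the transition property of Arnold \cite{Ar}.

\begin{lemma}\label{lem:pass}
Let $\Delta$ be a two-dimensional $C^1$ disc which meets
$\{b\in\cT,\ x_u=0\}$ transversally at $(b_0,x_0,0)$, with $0<|x_0|<\delta_0$.
Then for every $b\in\cT$ and $|a|<\delta_0$ there are times $T_n\to\infty$ and
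points $(b_n,x_n,a)\in\phi^{T_n}\Delta$ such that
\[
b_n\in\cT,\qquad b_n\to b,\qquad x_n\neq0,\qquad x_n\to0.
\]
\end{lemma}

\begin{proof}
Rescale time so that $\lambda=1$. Extend \eqref{eq:fen} to all real $x_u$ by
freezing $\lambda_s$, $\lambda_u$ and the remainder at $x_u=\pm\delta_0$. Since
$|x_u|$ increases, an orbit segment which ends at $x_u=a$ is not affected by this
extension.

Let $\iota(b)$ be the signed height of $b$ above the graph $\cT$. By
transversality, $(\iota,x_u)$ are local coordinates on $\Delta$. For large $T$
consider the orbits which start in the rectangle $|\iota|\leq\rme^{-T/3}$,
$|x_u|\leq\rme^{-2T/3}$. On them $|x_sx_u|\leq\delta_0\rme^{-2T/3+t/5}$. Gronwall's
inequality gives, for $0\leq t\leq T$,
\[
b(t)-\phi^tb(0)=O(\rme^{-14T/30}),\qquad
\phi^tb(0)-\phi^tb_0=O(\rme^{-7T/30}).
\]
In particular $b(t)$ stays in the chart.

On the sides $\iota=\pm\rme^{-T/3}$ we have
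$\pm\iota(\phi^Tb(0))\geq\mathrm{const}\cdot\rme^{-13T/30}$, so
$\pm\iota(b(T))>0$. On the sides $x_u=\pm\rme^{-2T/3}$ we have
$\pm x_u(T)\geq\rme^{7T/30}$. By the Poincar\'e--Miranda theorem, one of the orbits
has $\iota(b(T))=0$ and $x_u(T)=a$. Its coordinate $x_s(T)$ is non-zero and
exponentially small. It remains to choose $T_n$ so that $\phi^{T_n}b_0\to b$.
\end{proof}

The next proof adapts Moser's argument for horseshoes \cite{M73}, in which an
integral is shown to be flat on an invariant set. Criteria in higher dimensions
based on hyperbolic periodic orbits are due to Dovbysh \cite{Do}.

\begin{lemma}\label{lem:crit}
Let $\cF^+$ and $\cF^-$ be uncountable families of whiskered tori, lying in two
disjoint adapted charts. Assume that $W^u(\cT)$ and $W^s(\cT')$ have a point of
transversal intersection whenever $\cT$ and $\cT'$ belong to different families.
Then every real meromorphic first integral on $\Sigma$ is constant.
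\end{lemma}

\begin{proof}
Distinct whiskered tori are disjoint. The space $C(\T^2)$ is separable, so after
discarding countably many tori we may assume that each torus is a uniform limit
of other tori of its family. By Lemma~\ref{lem:pass}, the closure $X$ of
$W^u(\cT)$ is the same for all tori of both families.

Let $P$ be a smooth function vanishing on $X$. We claim that $\rmd P=0$ on $X$.
Take a point $(b,0,a)$ with $b\in\cT$. At this point the derivatives of $P$ along
$\cT$ and with respect to $x_u$ vanish. The derivative in the direction of $\cI$
vanishes because other tori accumulate on $\cT$. Finally, Lemma~\ref{lem:pass},
applied to a disc in the unstable whisker of a torus of the other family, gives
\[
P(b_n,x_n,a)=0=P(b_n,0,a).
\]
Hence $\partial P/\partial x_s=0$ at $(b,0,a)$, by Rolle's theorem. Applying this
to the functions $P\circ\phi^t$ and passing to the closure, we obtain the claim.

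By induction all derivatives of $P$ vanish on $X$. Thus an analytic function which
vanishes on $W^u(\cT)$ is zero. By reversal of time the same is true for
$W^s(\cT)$.

Now let $F=F_1/F_2$ be a first integral. There is a point
$p\in W^s(\cT)\setminus\cT$ with $F_2(p)\neq0$. Apply Lemma~\ref{lem:pass} to
smaller and smaller discs through a point of its orbit. We find that every point
of $W^u(\cT)$ is a limit of points $\phi^{T_n}p_n$ with $p_n\to p$. The function
$F_1-F(p_n)F_2$ vanishes on the whole orbit of $p_n$. Therefore $F_1-F(p)F_2$
vanishes on $W^u(\cT)$, and so on $\Sigma$.
\end{proof}

\section{Particular solutions and variational equations}\label{sec:var}

In Sections~\ref{sec:var}--\ref{sec:real} exactly two moments of inertia are
equal. We choose the units and the principal axes so that $A=B=1$ and
$\bL=(0,L_2,L_3)$, and we put
\[
\gamma=\tfrac12\kappa(C-1),\qquad c=C^{-1}-1,\qquad \ell=L_3-\rmi L_2.
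\]
These three numbers are non-zero.

We complexify the system and introduce coordinates suited to the poles of its
solutions. Let $\bT=[\bN,\bS]$ and $\bZ=\bS+\rmi\bT$. Then
\[
\langle\bZ,\bZ\rangle=0,\qquad [\bZ,\bN]=\rmi\bZ,\qquad
\dot\bZ=[\bZ,\bOmega]-\rmi\bZ.
\]
Put $\bE_1=(\cos\chi,-\sin\chi,0)$, $\bE_2=(\sin\chi,\cos\chi,0)$ and
$\bE_3=(0,0,1)$. On the set $Z_3\neq0$ the formulae
\begin{gather*}
\bZ=s^{-1}(\bE_3-\rmi\bE_2),\qquad \bN=\bE_1+z\bZ,\\
\bM=(1+v)\bE_1+\rmi(sw-m)\bE_2+m\bE_3
\end{gather*}
define coordinates $(s,v,z,w,\chi,m)$, with $\chi$ taken modulo $2\pi$. We have
$w=\langle\bM,\bZ\rangle$, $m=M_3$ and $N_3=z/s$. From $S_3^2+T_3^2+N_3^2=1$ we get
$2S_3=(1+s^2-z^2)/s$.

Let $Y=\langle\bL,\bN\rangle$. The equations for $\bZ$, $N_3$,
$\langle\bM,\bZ\rangle$ and $M_3$ give $\dot s=-\rmi vs$ and
\begin{equation}\label{eq:new}
\begin{aligned}
\dot z&=\rmi(z+s^2w-sm), & \dot\chi&=sw+cm,\\
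\dot w&=-\rmi\Bigl(w+\gamma z\,\frac{1+s^2-z^2}{s^2}
 +\xi Y\langle\bL,\bZ\rangle\Bigr),\quad & \dot m&=-\xi L_2N_1Y.
\end{aligned}
\end{equation}
We label the energy levels by $e=2H+1-\kappa-\gamma$. Then \eqref{eq:H} becomes
\begin{equation}\label{eq:sdot}
\dot s^2=\frac\gamma2(1+s^2-z^2)^2
-s^2\Bigl(e+\gamma+(sw-m)^2-\frac{m^2}C+2zw+\xi Y^2\Bigr).
\end{equation}

Write $\bx=(z,w,\chi,m)$. The manifold $\bx=0$ is invariant and carries the planar
rotations. Its intersection with an energy level is
\[
\Gamma_e=\{(s,v)\in\C^*\times\C\mid v^2=e-\tfrac\gamma2(s^2+s^{-2})\}.
\]
The real states are those with $|s|=1$ and $v\in\R$. For $e>|\gamma|$ the curve
$\Gamma_e$ is smooth and connected, and it is a single phase curve. The real part
$\cS$ of $\Gamma_{|\gamma|}$ consists of two equilibria and four separatrices.

It is convenient to put $e=\eps^{-2}$ and to replace $(t,s,z,w,\chi,m)$ by
$(\eps t,\eps s,\eps z,\eps^{-2}w,\chi,\eps^{-1}m)$. The NVEs along $\Gamma_e$ are
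then
\begin{equation}\label{eq:nve}
\begin{aligned}
\dot z&=\rmi(\eps z+s^2w-sm), & \dot\chi&=sw+cm,\\
\dot w&=-\rmi\Bigl(\eps w+\eps^4\gamma z+\eps^2\frac{\gamma z}{s^2}
 +\eps^2\frac{\xi\ell Y}s\Bigr),\quad & \dot m&=-\eps^2\xi L_2Y,
\end{aligned}
\end{equation}
where now $Y=\ell z/s-L_2\chi$. The particular solution is $s=\rho\,\sigma(t)$, with
$\rho^2=\gamma/2$ and
\[
\dot\sigma^2=1-\sigma^2+\tfrac14\gamma^2\eps^4\sigma^4,\qquad
\sigma(0)=0,\quad\dot\sigma(0)=1.
\]
For $|\eps|<|\gamma|^{-1/2}$ the function $\sigma$ is real and periodic on the real
axis. It depends analytically on $\eps$ in this whole interval, and so do its real
zeros $t_j=jt_1$. For $\eps=0$ we have $\sigma=\sin t$ and $t_j=j\pi$, and the
solutions of \eqref{eq:nve} are
\begin{equation}\label{eq:zero}
z=z_0+\rmi\int_0^t(s^2w-sm)\,\rmd t,\qquad
\chi=\chi_0+\int_0^t(sw+cm)\,\rmd t,
\end{equation}
with constant $w$ and $m$.

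We take $t_1/4$ as the base point. Let $\lambda_j$ be the loop which follows the
real axis towards $t_j$, passing above the other zeros, encircles $t_j$ once, and
returns the same way. For $\eps\neq0$ it defines a loop in $\Gamma_e$. Its
monodromy matrix $\cM_j(\eps)$ is analytic for $|\eps|<|\gamma|^{-1/2}$.

\section{Complex non-integrability of a symmetric satellite}\label{sec:complex}

We begin with a magnetic axis which is not the symmetry axis.

\begin{lemma}\label{lem:obl}
Let $\xi L_2\neq0$. The matrices $\cM_j$ are unipotent. For all $e>|\gamma|$ outside
a countable set, the linear vector fields $\log\cM_0$, $\log\cM_2$, $\log\cM_4$
generate a Lie algebra which spans $\C^4$ at some point.
\end{lemma}

\begin{proof}
In the variables $(z,sw,\chi,m)$ system \eqref{eq:nve} has a simple pole at $t_j$.
The residue is triangular with diagonal $(0,1,0,0)$, so $\cM_j$ is unipotent. All
singular terms of \eqref{eq:nve} contain the factor $\eps^2$. Hence
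$X_j(\eps)=\eps^{-2}\log\cM_j(\eps)$ is analytic, also at $\eps=0$.

We find $X_0(0)$ by variation of constants, labelling the solutions
\eqref{eq:zero} by their values at $t=0$. The inverse of their fundamental matrix
changes the $w$-direction by $O(t^2)$ and the $m$-direction by $O(t)$. So only the
residues of the right-hand sides for $\dot w$ and $\dot m$ contribute. The function
$z/s^2$ has no residue, because $z=z_0+O(t^2)$ and $s$ is odd. The two residues,
divided by $\eps^2$, are therefore $\rmi\xi\ell L_2\chi_0/\rho$ and
$-\xi\ell L_2z_0/\rho$. Thus $X_0(0)$ is a non-zero multiple of the matrix $X$, and
the shift of time by $2\pi$ acts on \eqref{eq:zero} as $1+U$, where
\[
X\bx=(0,\chi,0,\rmi z),\qquad U\bx=(\rmi\pi\rho^2w,0,2\pi cm,0).
\]
Since $U^2=0$, the matrix $X_{2n}(0)$ is a non-zero multiple of $(1-nU)X(1+nU)$.

On the plane $w=m=0$ the operator $UX$ has eigenvalues $\pm\nu$, where
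$\nu^2=-2\pi^2\rho^2c\neq0$. Let $f_\pm$ be the eigenvectors. Then $\C^4$ is the
direct sum of two planes with bases $(f_\pm,\pm\nu^{-1}Xf_\pm)$, and in these bases
\[
U=(E_+,E_+),\qquad X=\nu(E_-,-E_-),\qquad
E_+=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad
E_-=\begin{bmatrix}0&0\\1&0\end{bmatrix}.
\]
The matrices $(1-nE_+)E_-(1+nE_+)$ with $n=0,1,2$ span $\mathrm{sl}(2,\C)$. So
$X_0(0)$, $X_2(0)$ and $X_4(0)$ span the pairs $(Q,-Q)$ with $Q\in\mathrm{sl}(2,\C)$,
and their commutators span the pairs $(Q,Q)$. The algebra
$\mathrm{sl}(2,\C)\oplus\mathrm{sl}(2,\C)$ spans $\C^4$ at the point $f_++f_-$.

Hence four of the fields $X_0,X_2,X_4$ and their commutators have a non-zero
determinant at this point when $\eps=0$. The determinant is analytic in $\eps$, so
its zeros are isolated.
\end{proof}

If $\xi L_2=0$, we may assume that $\bL=(0,0,1)$. Put $d=\gamma+\xi$. The case left
open in \cite{MP} is $d=0$, $\kappa=3$. For $m=0$ the substitution $z=s^2y$ turns
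\eqref{eq:nve} into
\[
\dot y=-2\frac{\dot s}sy+\rmi(\eps y+w),\qquad
\dot w=-\rmi\bigl(\eps w+(\eps^4\gamma s^2+\eps^2d)y\bigr),\qquad \dot\chi=sw.
\]
This system has a simple pole at $t_j$ with residue $\operatorname{diag}(-2,0,0)$.
It therefore has a unique solution which is holomorphic at $t_j$ and takes the
value $(0,1,0)$ there, and this solution is analytic in $\eps$. Let $\psi_j$ be the
corresponding solution of the NVEs, continued to the base point along the path used
for $\lambda_j$.

\begin{lemma}\label{lem:psi}
For all $e>|\gamma|$ outside a countable set, $\psi_0,\psi_1,\psi_2$ are linearly
independent.
\end{lemma}

\begin{proof}
By analyticity it suffices to check this for $\eps=0$. By \eqref{eq:zero}, the value
of $\psi_j$ at $t=0$ is then
$\bigl(-\rmi j\pi\rho^2/2,\ 1,\ \rho((-1)^j-1),\ 0\bigr)$. For $j=0,1,2$ these vectors
are independent.
\end{proof}

\begin{lemma}\label{lem:ax}
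Let $\bL=(0,0,1)$ and $e>|\gamma|$. There are non-zero linear forms $l_j$ with the
following properties. If $d\neq0$, then $\cM_j$ is unipotent and
$(\log\cM_j)\bx=l_j(\bx)\psi_j$. If $d=0$, then the holonomy of $\lambda_j$ is
\[
\bx\mapsto\bx+l_j(\bx)^3\psi_j+O(|\bx|^4).
\]
\end{lemma}

\begin{proof}
Both statements are preserved by changes of coordinates on the transversal and by
transport along a path. So we may work near $t_j$, with the unscaled equations
\eqref{eq:new} and \eqref{eq:sdot}. Define $R(z)$ near $z=0$ by
\[
R^2=\tfrac\gamma2(1+z^4)-dz^2,\qquad R(0)=\dot s(t_j)\neq0.
\]
Since $Y=z/s$ and $\langle\bL,\bZ\rangle=1/s$, we have
$\dot w=-\rmi(w+\gamma z)+\rmi RR'/s^2$. Replace $w$ by
\[
W=w+\rmi R'(z)/s.
\]
In this proof $O(s^k)$ means $s^k$ times a function of $(s,z,W,\chi,m)$ which is
holomorphic near the origin. As $sw=sW-\rmi R'$, we obtain
\[
\dot s=R+\rmi s\frac{zR'}R+O(s^2),\qquad \dot z=\rmi z+O(s),\qquad \dot\chi=O(1),
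\]
and
\[
\dot W=\dot w+\frac{\rmi R''\dot z}s-\frac{\rmi R'\dot s}{s^2}
=\frac1s\Bigl(-R'-zR''+\frac{zR'^2}R\Bigr)+O(1).
\]
Take $s$ as the independent variable, and write $\bx=(z,W,\chi,m)$ and
$\mathbf e=(0,1,0,0)$. The system on the energy level becomes
\begin{equation}\label{eq:loc}
\frac{\rmd\bx}{\rmd s}=\frac{\varphi(z)}s\,\mathbf e+\mathbf f(s,\bx),\qquad
\varphi=-\Bigl(\frac{zR'}R\Bigr)'=-\Bigl(\frac{\gamma z^4-dz^2}{R^2}\Bigr)',
\end{equation}
where $\mathbf f$ is holomorphic and $\mathbf f(s,0)=0$. The $z$-component of $\psi_j$
vanishes to third order at $s=0$. Hence $\psi_j$ is, up to a constant factor, the
holomorphic solution of the linearisation of \eqref{eq:loc} with value $\mathbf e$ at
$s=0$.

If $d\neq0$, then $\varphi=4dz/\gamma+O(z^3)$. The linearisation has the nilpotent
residue $Q\bx=(4d/\gamma)z\,\mathbf e$. It thus has a fundamental matrix $\Phi(s)s^Q$,
with $\Phi$ holomorphic and $\Phi(0)=1$. In this basis the monodromy is
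$1+2\pi\rmi Q$, as required.

If $d=0$, then $\varphi=-8z^3+O(z^7)$. Label the solutions of
$\rmd\bx/\rmd s=\mathbf f$ by their values $\bx_0$ at $s=0$, and use $\bx_0$ as new
coordinates. Then \eqref{eq:loc} reads
$\rmd\bx_0/\rmd s=s^{-1}(-8z_0^3\,\mathbf e+O(|\bx_0|^4))$. One turn around $s=0$ gives
$\bx_0\mapsto\bx_0-16\pi\rmi z_0^3\,\mathbf e+O(|\bx_0|^4)$.
\end{proof}

\begin{theorem}\label{thm:complex}
Let $A=B=1$, $C\neq1$ and $L_1=0$. For all $e>|\gamma|$ outside a countable set, a
meromorphic germ which is invariant under the holonomy of $\Gamma_e$ in its energy
level is constant if $\xi L_2\neq0$, and is functionally dependent on $M_3$ if
$\xi L_2=0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hol} with $n=4$. In the first case $n'=4$, by
Lemma~\ref{lem:obl}. In the second case Lemmas~\ref{lem:psi} and~\ref{lem:ax} give
three fields which are independent wherever $l_0l_1l_2\neq0$. So $n'\geq3$, while
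$M_3$ is a non-constant invariant.
\end{proof}

\section{Real non-integrability of a symmetric satellite}\label{sec:real}

The following lemma is the analogue, for rotations, of a lemma proved in \cite{MP}
for oscillations. The idea is Ziglin's \cite{Z97}.

\begin{lemma}\label{lem:loops}
Let $\widetilde U$ be a complex neighbourhood of $\cS$. If $e-|\gamma|$ is positive
and small enough, then $\widetilde U$ contains a deformation retract of $\Gamma_e$.
\end{lemma}

\begin{proof}
The projection $(s,v)\mapsto s$ makes $\Gamma_e$ a double covering of $\C^*$, branched
over the roots of $\gamma(1+s^4)=2es^2$. These roots tend to the unit circle as
$e\to|\gamma|$. The part of $\Gamma_{|\gamma|}$ over the unit circle is exactly $\cS$,
because $v^2\geq0$ there. Fix a sufficiently thin annulus around this circle. For $e$
close to $|\gamma|$ the part of $\Gamma_e$ over the annulus lies in $\widetilde U$. It
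contains all the branch points, so the radial retraction of $\C^*$ onto the annulus
lifts to $\Gamma_e$.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $A=B=1$, $C\neq1$ and $L_1=0$. Let $F$ be a real meromorphic first integral on a
connected neighbourhood of $\cS$ in $\cM^6$. If $\xi L_2\neq0$, then $F$ and $H$ are
functionally dependent. If $\xi L_2=0$, then $F$, $H$ and $M_3$ are functionally
dependent.
\end{theorem}

\begin{proof}
Assume the contrary, and extend $F$ to a connected complex neighbourhood
$\widetilde U$ of $\cS$. The denominator of $F$ vanishes on at most countably many
irreducible hypersurfaces. So does the form $\rmd F\wedge\rmd H$ in the first case,
and the form $\rmd F\wedge\rmd H\wedge\rmd M_3$ in the second. Hence, for all but
countably many $e$, the function $F$ defines a germ on a transversal to $\Gamma_e$ in
the energy level which is non-constant, or independent of $M_3$, respectively.

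Take $e$ close to $|\gamma|$, and place the transversal at a point of the retract
from Lemma~\ref{lem:loops}. Every loop in $\Gamma_e$ based at this point is homotopic
to a loop in $\widetilde U$. So the germ is invariant under the whole holonomy group.
This contradicts Theorem~\ref{thm:complex}.
\end{proof}

\section{Real non-integrability of an asymmetric satellite}\label{sec:tri}

In this section $A<B=1<C$, while $\bL$ and $\xi$ are arbitrary. We verify the
assumptions of Lemma~\ref{lem:crit} on every high energy level. The general scheme,
with a normally hyperbolic manifold, averaging to high order and the twist theorem,
is the one used by Delshams, de la Llave and Seara \cite{DLS} for perturbed geodesic
flows. The notation of Sections~\ref{sec:var}--\ref{sec:real} is no longer in force.

\subsection{Fast rotations}

Replace $(\bM,t)$ by $(\bM/\eps,\eps t)$. The level $H=1/(2\eps^2)$ becomes the level
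$\Sigma=\{\cH=1/2\}$ of the Hamiltonian
\begin{equation}\label{eq:cH}
\cH=\tfrac12G^2+D-\eps J+\mu V,\qquad \mu=\eps^2,
\end{equation}
where
\[
G=|\bM|,\qquad J=\langle\bM,\bN\rangle,\qquad
D=\tfrac12(A^{-1}-1)M_1^2+\tfrac12(C^{-1}-1)M_3^2.
\]
For small $\eps$ the level $\Sigma$ is an analytic manifold diffeomorphic to
$S^2\times\mathrm{SO}(3)$. In first-order calculations we treat $\eps$ and $\mu$ as
independent small parameters.

For $\mu=0$ the functions $G$, $J$ and $D$ are first integrals. The rotations about
the middle axis $\bb=(0,1,0)$, with $G$ near $1$, fill two four-dimensional normally
hyperbolic manifolds $\Lambda_0^\pm=\{\bM=\pm G\bb\}$. They are joined by
separatrices, on which $\bM$ lies in one of the two planes forming the set $D=0$.

Choose one of these planes and a right-handed orthonormal frame $(\ba,\bb,\bc)$ with
$\bc$ normal to it. Then $\langle\ba,\bI^{-1}\ba\rangle=1$. The number
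$k=\langle\ba,\bI^{-1}\bc\rangle$ is non-zero, and it has opposite signs for the two
planes. Inverting a $2\times2$ matrix of determinant $1/(AC)$ we get
\begin{equation}\label{eq:I}
\langle\ba,\bI\ba\rangle=1+ACk^2,\qquad \langle\ba,\bI\bc\rangle=-ACk,\qquad
\langle\bc,\bI\bc\rangle=AC.
\end{equation}

We use the canonical Andoyer variables $(l,K)$, $(g,G)$, $(h,J)$ associated with this
frame \cite{De}. Put $\cos\theta=J/G$, $\cos\theta'=K/G$ and
\[
\bu=\ba\sin l+\bb\cos l,\qquad \bv=\ba\cos l-\bb\sin l.
\]
Then $\bM=\sqrt{G^2-K^2}\,\bu+K\bc$. The matrix with rows $\bS$, $[\bN,\bS]$, $\bN$ is
$R_3(h)R_1(\theta)R_3(g)R_1(\theta')R_3(l)$, where $R_i$ is the rotation about the
$i$-th axis. In particular, $g$ is the angle of rotation about the angular momentum.
For $K=0$ we have
\begin{equation}\label{eq:NS}
\bN=\bu\cos\theta+(\bv\sin g-\bc\cos g)\sin\theta,\qquad
\langle\bS,\bu\rangle=\sin\theta\sin h.
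\end{equation}
We write $x=(g,G,h,J)$. Since $D=kGK\sin l+O(K^2)$, for $\mu=0$ the solution through
the point $x$, $l=\pi/2$, $K=0$ is
\begin{equation}\label{eq:sep}
\begin{gathered}
K=0,\qquad \sin l=\frac1{\cosh kGt},\qquad \cos l=-\tanh kGt,\\
g(t)=g+Gt,\qquad h(t)=h-\eps t.
\end{gathered}
\end{equation}
It runs from $\Lambda_0^+$ to $\Lambda_0^-$ for one plane, and in the opposite
direction for the other.

Let $\mathbf Q$ be a symmetric tensor fixed in the body, and let $\mathbf X$ be $\bS$
or $\bN$. For $K=0$ the mean of $\langle\mathbf X,\mathbf Q\mathbf X\rangle$ over $g$ is
\begin{equation}\label{eq:mean}
\tfrac12\bigl(3\langle\mathbf X,\bu\rangle^2-1\bigr)\langle\bu,\mathbf Q\bu\rangle
+\tfrac12\bigl(1-\langle\mathbf X,\bu\rangle^2\bigr)\operatorname{tr}\mathbf Q.
\end{equation}
So the mean of $V$ over $g$ is the same on $\Lambda_0^+$ and on $\Lambda_0^-$. It has
the form
\begin{equation}\label{eq:Vbar}
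\overline V(j,h)=V_0+\alpha j^2+\beta(1-j^2)\cos2h,\qquad j=J/G,
\end{equation}
with real constants $V_0,\alpha,\beta$.

\subsection{The Melnikov potential}

Integrals over infinite intervals are understood in the sense of Abel: we insert the
factor $\rme^{-\varsigma|t|}$ and let $\varsigma\downarrow0$. The integral of a
derivative is then the difference of the mean values of the function at $+\infty$ and
at $-\infty$. Define
\[
\cL=\int_{-\infty}^{\infty}(V-\overline V)\,\rmd t=\cL_{\mathrm{gr}}+\cL_{\mathrm{mag}},
\]
where the integral is taken along \eqref{eq:sep}, and the two summands come from the
two terms of $V$. On each half-axis the integrand is the sum of an exponentially
decreasing function and a trigonometric polynomial. The frequencies of the latter are
$nG+n'\eps$ with $|n|\in\{1,2\}$ and $|n'|\leq2$, so they stay away from zero. Hence
$\cL$ is analytic in $(g,h,G,\theta,\eps)$ for $G$ near $1$ and $\eps$ near $0$, also at
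$\theta=0$.

\begin{lemma}\label{lem:mel}
There is $\theta_0\in(0,\pi/2)$ with the following property. For each of the two
planes there is $n\in\{0,1\}$ such that $\eps^{-n}\partial_g\cL$ is analytic at
$\eps=0$, and the map
\[
(g,h)\mapsto(\eps^{-n}\partial_g\cL,\ \partial_h\cL)
\]
has a non-degenerate zero for $\eps=0$, $G=1$, $\theta=\theta_0$.
\end{lemma}

\begin{proof}
For $\eps=\mu=0$ we have $\dot\bS=[\bS,\bI^{-1}\bM]$, while
$G\partial_g\bS=[\bS,\bM]$. Therefore
\[
G\,\partial_g\langle\bS,\bI\bS\rangle=2\det(\bI\bS,\bS,\bM)
=-AC\,\frac{\rmd}{\rmd t}\langle\bS,\bI^{-1}\bS\rangle.
\]
This is the identity behind the classical integral of the Brun problem. By
\eqref{eq:mean}, the function $\langle\bS,\bI^{-1}\bS\rangle$ has equal mean values at
$\pm\infty$. So for $\eps=0$ the function $\cL_{\mathrm{gr}}$ does not depend on $g$, and
it can be computed from \eqref{eq:mean}. Since
$\langle\bu,\bI\bu\rangle=1+ACk^2\sin^2l$, we obtain
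\begin{equation}\label{eq:L0}
\cL_{\mathrm{gr}}=\frac{\kappa AC|k|}{2G}\,(3\sin^2\theta\sin^2h-1)+\eps\cL_1+O(\eps^2).
\end{equation}

We compute $\cL_1$ for $\theta=0$ and $G=1$. There $\bS=\bv\cos\psi+\bc\sin\psi$, with
$\psi=g+h+(1-\eps)t$. By \eqref{eq:I}, the part of $\langle\bS,\bI\bS\rangle$ which
depends on $\psi$ is
\[
\bigl(\mathrm{const}-\tfrac12ACk^2\sin^2l\bigr)\cos2\psi-ACk\cos l\sin2\psi.
\]
We integrate the last term by parts, using $\rmd(\cos l)/\rmd t=-k\sin^2l$. The
integral of the whole expression is
\[
\frac{ACk^2}2\Bigl(\frac1{1-\eps}-1\Bigr)
\int_{-\infty}^{\infty}\frac{\cos2\psi}{\cosh^2kt}\,\rmd t.
\]
The remaining part of $\cL_{\mathrm{gr}}$ does not depend on $\eps$. Thus
\begin{equation}\label{eq:L1}
\cL_1\big|_{\theta=0,\,G=1}=\frac{\pi\kappa AC}{2\sinh(\pi/|k|)}\cos2(g+h).
\end{equation}

By \eqref{eq:NS}, the function $\cL_{\mathrm{mag}}$ depends neither on $h$ nor on
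$\eps$, and
\[
G\,\partial_g\cL_{\mathrm{mag}}
=\sin\theta\,\operatorname{Re}\bigl(c_1\cos\theta\,\rme^{\rmi g}
+c_2\sin\theta\,\rme^{2\rmi g}\bigr)
\]
with complex constants $c_1,c_2$. So for $\eps=0$ and $0<\theta<\pi$ the function
$\partial_h\cL$ is independent of $g$ and has a simple zero at $h=0$, by \eqref{eq:L0}.

If $(c_1,c_2)\neq(0,0)$, then $\partial_g\cL_{\mathrm{mag}}$ has a simple zero in $g$ for
all small $\theta>0$, and we take $n=0$. If $c_1=c_2=0$, then
$\partial_g\cL=\eps\,\partial_g\cL_1+O(\eps^2)$, and we take $n=1$. In this case
$\partial_g\cL_1$ has a simple zero in $g$ for $h=0$ and all small $\theta$, by
\eqref{eq:L1}. In both cases the Jacobi matrix is triangular and invertible. Any
sufficiently small $\theta_0$ serves for both planes.
\end{proof}

We fix this $\theta_0$ and put $y_0=\cos\theta_0$. From now on $(G,J)$ stays in a fixed
small neighbourhood of $(1,y_0)$, where the Andoyer variables are regular.

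\subsection{Invariant tori}

By Theorem~\ref{thm:fen} of the Appendix, the manifolds $\Lambda_0^\pm$ continue to
invariant manifolds $\Lambda^\pm$ for small $(\eps,\mu)$. These manifolds, their stable
and unstable manifolds, and the projections $\pi^s,\pi^u$ of the latter onto
$\Lambda^\pm$ are $C^r$ jointly with the parameters. Here $r$ is fixed and as large as
we need. Unless we say otherwise, estimates hold together with any prescribed finite
number of derivatives. The manifolds $\Lambda^\pm$ are graphs on which $K$ and $\sin l$
are $O(\mu)$, and we use $x$ as coordinates on them.

Let $G_1(x)$ be the trigonometric polynomial in $g,h$, with zero mean over $g$, which
solves
\[
(G\partial_g-\eps\partial_h)G_1=\partial_gV\big|_{\Lambda_0^\pm}.
\]
Since $\dot G=-\mu\,\partial_gV$, the time derivative of $G+\mu G_1$ on $\Lambda^\pm$ is
$O(\mu^2)$. The Andoyer angles $g$ belonging to the two planes differ on
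$\Lambda_0^\pm$ by a constant. So the function $G+\mu G_1$ does not depend on the choice
of the plane, up to $O(\mu^2)$.

\begin{lemma}\label{lem:tori}
Let $\mu=\eps^2$, with $\eps>0$ small. Each of the manifolds $\Lambda^\pm\cap\Sigma$
contains an uncountable family $\cF^\pm$ of whiskered tori, lying in one adapted chart.
Each torus is given in $\Lambda^\pm\cap\Sigma$ by an equation
\begin{equation}\label{eq:torus}
G+\eps^2G_1=1+\eps y_0+O(\eps^4),
\end{equation}
where the remainder is estimated in $C^1$, uniformly over the family.
\end{lemma}

\begin{proof}
On $\Lambda^\pm$ we have $K\,\rmd l=O(\mu^2)$ and $D=O(\mu^2)$. By the homotopy proof of
the Darboux theorem, a change of $x$ of size $O(\mu^2)$ makes these coordinates
canonical. The restricted Hamiltonian is
$G^2/2-\eps J+\mu V|_{\Lambda_0^\pm}+O(\mu^2)$.

We average over $g$. In the first step we invert the operator
$G\partial_g-\eps\partial_h$ on $V-\overline V$. This replaces $V$ by $\overline V$ and
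leaves a remainder $O(\eps^4)$. In each further step we invert $G\partial_g$. Such a
step changes the coordinates by $O(\eps^4)$ and gains one power of $\eps$ in the part of
the remainder which depends on $g$. After ten further steps we have canonical
coordinates $(\bar g,\bar G,\bar h,\bar J)=x+O(\eps^2)$, with
$\bar G=G+\eps^2G_1+O(\eps^4)$, in which
\[
\cH=\tfrac12\bar G^2-\eps\bar J+\eps^2\overline V(\bar J/\bar G,\bar h)
+\eps^4\cH_4(\bar G,\bar h,\bar J;\eps)+O(\eps^{14}),\qquad \cH_4=O(1).
\]

Put $\bar G=1+\eps y$. Solving $\cH=1/2$ for $\bar J$, we get
$\bar J=\cJ(y,\bar h)+O(\eps^{13})$, where
\[
\cJ=y+\eps\bigl(\overline V+\tfrac12y^2\bigr)
+\eps^2\bigl(\overline V-\tfrac12y^2\bigr)\partial_j\overline V+O(\eps^3),
\]
and $\overline V$ is evaluated at $(y,\bar h)$. Let $\cA(y)$ be the mean of $\cJ$ over
$\bar h$. From \eqref{eq:Vbar} we find
\[
\cA''(y)=\eps(2\alpha+1)+6\eps^2(2\alpha^2-\alpha+\beta^2)\,y+O(\eps^3).
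\]
If the first term vanishes, then $\alpha=-1/2$ and the second term is
$6\eps^2(1+\beta^2)y$. As $y_0\neq0$, for all values of the parameters there is $c_0>0$
such that
\begin{equation}\label{eq:twist}
|\cA''(y_0)|\geq c_0\eps^2
\end{equation}
for small $\eps$.

Take $\bar h$ as the new time. By the isoenergetic reduction,
\[
\frac{\rmd\bar g}{\rmd\bar h}=-\frac1\eps\,\partial_y\cJ+O(\eps^{12}),\qquad
\frac{\rmd y}{\rmd\bar h}=O(\eps^{12}).
\]
This is a Hamiltonian system. The derivatives of its right-hand sides with respect to
$(\bar g,y)$ are bounded uniformly in $\eps$. Its period map is therefore exact
symplectic and equals $(\bar g-2\pi\eps^{-1}\cA'(y),\,y)+O(\eps^{12})$. With
$y=y_0+\eps^4\zeta$, $|\zeta|\leq1$, it takes the form
\[
(\bar g,\zeta)\mapsto(\bar g+\omega+\delta\zeta,\ \zeta)+O(\eps^8),\qquad
\delta=-2\pi\eps^3\cA''(y_0),
\]
with a constant $\omega$. By \eqref{eq:twist} we have $|\delta|\geq2\pi c_0\eps^5$, so
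Theorem~\ref{thm:moser} of the Appendix applies.

The invariant circles which it provides sweep out tori $\zeta=\zeta(\bar g,\bar h)$ in
which every half-orbit is dense. The functions $\zeta$ and $\partial_{\bar g}\zeta$ are
uniformly bounded. By invariance, $\partial_{\bar h}\zeta=O(1/\eps)$. Hence the equation
$\bar G=1+\eps y_0+\eps^5\zeta(\bar g,\bar h)$ has the form \eqref{eq:torus}.

Finally, in the coordinates $b=(\bar g,\bar h,y)$ the vector field on
$\Lambda^\pm\cap\Sigma$ is $(1,0,0)+O(\eps)$. At $\eps=0$ the linearised equations for
$l$ and $K$ have the constant exponents $\pm k$. So the chart constructed after
Theorem~\ref{thm:fen} is adapted, with $\lambda=|k|$.
\end{proof}

\subsection{Intersections of the whiskers}

\begin{lemma}\label{lem:het}
Let $\mu=\eps^2$, with $\eps>0$ small. If $\cT$ and $\cT'$ belong to different families
$\cF^\pm$, then $W^u(\cT)$ and $W^s(\cT')$ have a point of transversal intersection in
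$\Sigma$.
\end{lemma}

\begin{proof}
Choose the plane for which \eqref{eq:sep} runs in the required direction. Near $K=0$
the section $l=\pi/2$ has coordinates $(x,D)$. Let $W^u$ be the unstable manifold of
that $\Lambda^\pm$ which contains $\cT$, and let $W^s$ be the stable manifold of the other
one. They meet the section in graphs $D=D^u(x)$ and $D=D^s(x)$. Let $G^u(x)$ and
$G^s(x)$ be the values of $(G+\mu G_1)\circ\pi^u$ and $(G+\mu G_1)\circ\pi^s$ on these
graphs. The functions $D^{u,s}$ and $G^{u,s}-G$ are $O(\mu)$. We claim that
\begin{equation}\label{eq:split}
\begin{split}
G^u-G^s&=\mu\,\partial_g\cL+O(\mu^2),\\
D^u-D^s&=\mu\,(G\partial_g-\eps\partial_h)\cL+O(\mu^2),
\end{split}
\end{equation}
uniformly in $\eps$.

On $W^u$ write $(G+\mu G_1)\circ\pi^u=G+\mu f+O(\mu^2)$. The time derivative of the left
side is $O(\mu^2)$, because $\pi^u$ commutes with the flow. So $\dot f=\partial_gV$ along
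\eqref{eq:sep}. As $t\to-\infty$ the function $f$ approaches $G_1$, whose mean value is
zero. Thus $f=\int_{-\infty}^0\partial_gV\,\rmd t$ on the section. For $W^s$ we get
$-\int_0^\infty\partial_gV\,\rmd t$ in the same way. This proves the first formula.

Next, $\dot D=\mu\{D,V\}$, and $D=O(\mu^2)$ on $\Lambda^\pm$. The same argument gives
$D^u-D^s=\mu\int_{-\infty}^\infty\{D,V\}\,\rmd t+O(\mu^2)$. Along \eqref{eq:sep} we have
\[
\{D,V\}=-\dot l\,\partial_lV
=\Bigl(G\partial_g-\eps\partial_h-\frac{\rmd}{\rmd t}\Bigr)(V-\overline V).
\]
The mean values of $V-\overline V$ at $\pm\infty$ vanish, and the second formula follows.

Now put $\mu=\eps^2$. By \eqref{eq:torus}, the common points of $W^u(\cT)$ and
$W^s(\cT')$ on the section include all solutions of
\begin{gather*}
D=D^u,\qquad G^u=1+\eps y_0+O(\eps^4),\qquad \cH=\tfrac12,\\
G^u-G^s=O(\eps^4),\qquad D^u-D^s=0.
\end{gather*}
Here and below the remainders are estimated in $C^1$, uniformly in $\cT$ and $\cT'$. A
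non-degenerate solution is a point of transversal intersection in $\Sigma$.

The first equation eliminates $D$, with $D=O(\eps^2)$. The second reads
$G=1+\eps y_0+O(\eps^2)$. We substitute this into the third and divide by $\eps$, which
gives $J=y_0+O(\eps)$. By \eqref{eq:split}, the fourth equation is
$\partial_g\cL=O(\eps^2)$. With its help the fifth becomes $\partial_h\cL=O(\eps)$. These
operations preserve non-degeneracy. With $n$ from Lemma~\ref{lem:mel}, the resulting
system is
\[
G-1=O(\eps),\qquad J-y_0=O(\eps),\qquad
\eps^{-n}\partial_g\cL=O(\eps),\qquad \partial_h\cL=O(\eps).
\]
By that lemma the limit system for $\eps=0$ has a non-degenerate solution. It persists
for small $\eps$, for all pairs of tori at once.
\end{proof}

Lemmas~\ref{lem:crit}, \ref{lem:tori} and~\ref{lem:het} together give the following.

\begin{theorem}\label{thm:tri}
Let $A,B,C$ be pairwise different, and let $\bL$ and $\xi$ be arbitrary. There is $E_0$
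such that, for every $E>E_0$, each real meromorphic first integral of \eqref{eq:sys} on
the level $\{H=E\}\subset\cM^6$ is constant.
\end{theorem}

We can now collect the results.

\begin{theorem}\label{thm:main}
Let $A,B,C,\omega_{\mathrm O},\omega_{\mathrm K}>0$, let $\xi\in\R$, and let $\bL$ be a
real unit vector. Denote by $q$ the largest number of functionally independent real
meromorphic first integrals of \eqref{eq:sys} on $\cM^6$.
\begin{enumerate}
\item If $A=B=C$, then $q\geq3$ and the system is completely integrable.
\item If exactly two moments of inertia are equal, and either $\xi=0$ or $\bL$ lies along
the symmetry axis, then $q=2$. Every such integral is functionally dependent on $H$ and
the axial component of $\bM$.
\item In all other cases $q=1$. Every such integral is functionally dependent on $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The integrals in the first two cases were listed in the Introduction. If exactly two
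moments are equal, the upper bounds follow from Theorem~\ref{thm:sym}. If all three are
different, let $F$ be a first integral. By Theorem~\ref{thm:tri} we have
$\rmd F\wedge\rmd H=0$ at all points where $H>E_0$ and the denominator of $F$ is non-zero.
This set is open and non-empty, so the identity holds everywhere.
\end{proof}

\section{Comments and Remarks}

A meromorphic first integral of the complexified system can be restricted to $\cM^6$ and
split into its real and imaginary parts. So Theorem~\ref{thm:main} also holds for
integrals which are meromorphic on the complexification of $\cM^6$.

Lemma~\ref{lem:ax} shows what is special about the family $2\xi=3(1-C)$ of \cite{MP}.
Solutions near the planar rotations still branch at their poles, but the branching is of
third order in the normal variables, and the NVEs do not detect it. A similar delay occurs
for the asymmetric body. By \eqref{eq:L0}, the gravitational part of the Melnikov
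potential is independent of $g$ to leading order, and it is the orbital rotation that
produces the term \eqref{eq:L1}. The assumption $\omega_{\mathrm O}\neq0$ cannot be
dropped, since for $\omega_{\mathrm O}=\xi=0$ one obtains the integrable Brun problem.

In the second case of Theorem~\ref{thm:main} one can fix the value of $M_3$ and reduce the
system to two degrees of freedom. For $M_3=0$ the reduced system has no additional real
meromorphic integral for any $\xi$. To see this, repeat the proofs of
Theorems~\ref{thm:complex} and~\ref{thm:sym} on the invariant hypersurface $m=0$, where
$n=n'=3$. Our results do not exclude an integral which exists only on an individual
non-zero level of $M_3$.

\section*{Appendix}

The first theorem is a special case of the persistence theorem for normally hyperbolic
manifolds and their invariant fibrations \cite{F71,F77,HPS}.

\begin{theorem}\label{thm:fen}
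Consider a smooth family of vector fields. Assume that for one value of the parameter
there is a compact normally hyperbolic invariant manifold without boundary, on which the
flow is isometric. Fix a finite $r$. Then for all sufficiently close values of the
parameter the manifold continues to a normally hyperbolic invariant manifold $\Lambda$. Its
local stable and unstable manifolds $W^s,W^u$ are fibred by the strong stable and unstable
manifolds of its points. The projections $\pi^{s,u}\colon W^{s,u}\to\Lambda$ along the
fibres commute with the flow. The manifolds and the projections are $C^r$ jointly with the
parameter.
\end{theorem}

In Section~\ref{sec:tri} we apply it on the levels of \eqref{eq:cH}, with $\eps$, $\mu$ and
the energy as parameters. The unperturbed manifold is a copy of $\mathrm{SO}(3)$, and the
flow on it is a uniform rotation.

In this situation $W^s$ and $W^u$ are two-sided hypersurfaces of the level. Choose defining
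functions $x_u$ of $W^s$ and $x_s$ of $W^u$. Given coordinates $b$ on a part of $\Lambda$,
extend them to a neighbourhood so that $b=b\circ\pi^s$ on $W^s$ and $b=b\circ\pi^u$ on $W^u$.
All this can be done smoothly in the parameters. Let $f$ be the vector field on $\Lambda$.
Then $\dot b-f(b)$ vanishes on both hypersurfaces, and $\dot x_s$, $\dot x_u$ are divisible
by $x_s$, $x_u$, respectively. This gives the form \eqref{eq:fen}.

The second theorem is Moser's small twist theorem \cite{M62}.

\begin{theorem}\label{thm:moser}
There are an integer $r$ and a number $\eta>0$ with the following property. Let
$\omega\in\R$ and $0<|\delta|\leq1$. Let
\[
(g,\zeta)\mapsto\bigl(g+\omega+\delta(\zeta+f_1(g,\zeta)),\ \zeta+\delta f_2(g,\zeta)\bigr)
\]
be an exact symplectic embedding of $\T\times[-1,1]$ into $\T\times\R$, with
$\|f_1\|_{C^r}+\|f_2\|_{C^r}<\eta$. Then the map has uncountably many invariant circles
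which are graphs of functions of $C^1$ norm at most one, and on which it is conjugate to an
irrational rotation.
\end{theorem}

There is one such circle for each rotation angle within $|\delta|/2$ of $\omega$ which
satisfies a Diophantine condition whose constant is a fixed small multiple of $|\delta|$.
These angles form a set of positive measure.

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, Instability of dynamical systems with many degrees of freedom,
\emph{Dokl. Akad. Nauk SSSR} 156 (1964), 9--12.

\bibitem{Au} M. Audin, La r\'eduction symplectique appliqu\'ee \`a la non-int\'egrabilit\'e
du probl\`eme du satellite, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 12 (2003), 25--46.

\bibitem{B05} D. Boucher, Non complete integrability of a magnetic satellite in circular
orbit, in \emph{Proceedings of ISSAC 2005}, ACM, New York, 2005.

\bibitem{B06} D. Boucher, Non complete integrability of a satellite in circular orbit,
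\emph{Port. Math.} 63 (2006), 69--89.

\bibitem{DLS} A. Delshams, R. de la Llave and T.~M. Seara, A geometric approach to the
existence of orbits with unbounded energy in generic periodic perturbations by a potential
of generic geodesic flows of $\T^2$, \emph{Comm. Math. Phys.} 209 (2000), 353--392.

\bibitem{De} A. Deprit, Free rotation of a rigid body studied in the phase plane,
\emph{Amer. J. Phys.} 35 (1967), 424--428.

\bibitem{Do} S.~A. Dovbysh, Intersection of separatrices and the non-integrability of
multidimensional systems, \emph{Russian Math. Surveys} 55 (2000), 574--575.

\bibitem{F71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows,
\emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{F77} N. Fenichel, Asymptotic stability with rate conditions II,
\emph{Indiana Univ. Math. J.} 26 (1977), 81--93.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture
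Notes in Math. 583, Springer, Berlin, 1977.

\bibitem{KO} V.~V. Kozlov and D.~A. Onishchenko, Nonintegrability of Kirchhoff's equations,
\emph{Soviet Math. Dokl.} 26 (1982), 495--498.

\bibitem{MP} A.~J. Maciejewski and M. Przybylska, Non-integrability of the problem of a
rigid satellite in gravitational and magnetic fields, \emph{Celestial Mech. Dynam.
Astronom.} 87 (2003), 317--351; arXiv:math-ph/0308010.

\bibitem{Mo} J.~J. Morales-Ruiz, \emph{Differential Galois Theory and Non-Integrability of
Hamiltonian Systems}, Birkh\"auser, Basel, 1999.

\bibitem{MRS} J.~J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, Integrability of Hamiltonian
systems and differential Galois groups of higher variational equations, \emph{Ann. Sci.
\'Ecole Norm. Sup.} 40 (2007), 845--884.

\bibitem{M62} J. Moser, On invariant curves of area-preserving mappings of an annulus,
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

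\bibitem{M73} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton
University Press, Princeton, 1973.

\bibitem{Z80} S.~L. Ziglin, Dichotomy of the separatrices, bifurcation of solutions and
nonexistence of an integral in the dynamics of a rigid body, \emph{Trudy Moskov. Mat.
Obshch.} 41 (1980), 287--303.

\bibitem{Z82} S.~L. Ziglin, Branching of solutions and nonexistence of first integrals in
Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

\bibitem{Z97} S.~L. Ziglin, The absence of an additional real-analytic first integral in
some problems of dynamics, \emph{Funct. Anal. Appl.} 31 (1997), 3--9.

\end{thebibliography}
\end{document}
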